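# Ergodic dynamics and the cube-root law in galactic billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that galactic billiards can be chaotic for almost every initial condition, and we measure the chaos produced by the central mass. In the refraction billiard, a Keplerian potential acts inside a domain and a harmonic one outside. Among the centrally symmetric interfaces lying inside the circular orbit, we find a $C^1$-dense set whose dynamics is Bernoulli at all large inner energies. In the reflective Kepler billiard, any mass $\mu>0$ at any point of any convex polygon gives a Bernoulli dynamics at every non-negative energy. At fixed positive energy, its Kolmogorov–Sinai entropy is $O(\mu^{1/3})$. The exponent $1/3$ is sharp for every rational polygon, and for rectangles the entropy is comparable to $\mu^{1/3}$.

## 1. Introduction

A small black hole at the centre of an elliptic galaxy makes many stellar orbits chaotic. Delis, Efthymiopoulos and Kalapotharakos [8] found numerically that the mean Lyapunov exponent of these orbits behaves like $\mu^p$, where $\mu$ is the central mass and $p$ lies between $0.3$ and $0.5$. Refraction billiards [7] are a model of this situation which is accessible to rigorous analysis. Barutello, De Blasi and Terracini [3] proved that at high inner energies they contain a topologically chaotic subsystem. Symbolic dynamics has since been constructed for wide classes of reflective Kepler billiards [1], for two-centre billiards [2] and for Boltzmann's billiard [6].

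These theorems produce special orbits. They say nothing about an orbit chosen at random, which is what simulations observe. To our knowledge, no Kepler or refraction billiard was known to have positive metric entropy, apart from those at zero inner energy which the Levi-Civita map turns into classical billiards (see [24]). For Boltzmann's billiard, ergodicity is posed as an open question in [19].

In this paper we pass from topological to measure-theoretic chaos, and we prove a power law for the entropy created by the central mass. The closest earlier results concern Coulombic potentials on the torus, which Knauf [14] and Donnay and Liverani [9] proved to be ergodic in many cases. From [14] we take the use of the non-positive curvature of the regularized Jacobi metric. We also use the dispersing and defocusing mechanisms of Sinai, Bunimovich and Wojtkowski [20, 4, 23], and the local ergodicity scheme of [21, 15]. The new ingredients are a uniform estimate on the outer arcs and the two-sided analysis of the entropy.

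### Analytical description of the model

Let $D\subset\mathbb R^2$ be a Jordan domain containing the origin. Given $\mathcal E,\omega,\mu,h>0$, put
$$V_E(z)=\mathcal E-\tfrac12\omega^2|z|^2\quad(z\notin D),\qquad V_I(z)=\mathcal E+h+\frac{\mu}{|z|}\quad(z\in D).$$
In each region the particle obeys $\ddot z=\nabla V$ and $\frac12|\dot z|^2=V$. Collisions with the origin are regularized. At $\partial D$ the tangential velocity is conserved, which is Snell's law.

Suppose an inner arc reaches $\partial D$ at an angle $\varphi$ from the normal with $V_I\sin^2\varphi>V_E$. Then no outer arc can continue it, and in [3] the motion is left undefined. As in optics, we let the particle be totally reflected. This defines the *refraction billiard*. In the *Kepler billiard* of energy $h$, the inner potential is $h+\mu/|z|$ and the particle is always reflected.

In both models the inner arcs are geodesics of the Jacobi metric $g=W|dz|^2$, where $W$ is a constant multiple of the inner potential. Let $\xi$ be the $g$-arclength on $\partial D$, and let $\sin\varphi$ be the tangential component of the unit velocity. The *billiard map* $F$ sends the final state $(\xi,\varphi)$ of an inner arc to that of the next one. It preserves the probability measure $\nu$ proportional to $\cos\varphi\,d\xi\,d\varphi$.

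### Statement of the results

Our first result concerns the model and the regime of [3]. The circular orbit of the outer potential is the circle $\omega^2|z|^2=\mathcal E$.

**Theorem 1.1.** *Fix $\mathcal E,\omega>0$. Let $D_0=-D_0$ be a Jordan domain with $C^1$ boundary, whose closure lies strictly inside the circular orbit.*

*(a) Every $C^1$-neighbourhood of $\partial D_0$ contains the boundary, $C^1$ and piecewise analytic, of a domain $D=-D$ with the following property. For every $\mu>0$ and all large $h$, the map $F$ of the refraction billiard is Bernoulli and has a positive Lyapunov exponent almost everywhere.*

*(b) If $D_0$ is convex, one can instead find a strictly convex $D$ for which the same conclusion holds for every $h>0$ and all large $\mu$.*

Hence the flow is ergodic on the set of all zero-energy orbits which meet $D$. The remaining orbits are harmonic ellipses.

In the next result the central mass is the only source of entropy, since polygonal billiards have none [12].

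**Theorem 1.2.** *Let $D$ be a convex polygon with the origin in its interior. For every $\mu>0$ and $h\ge0$, the map $F$ of the Kepler billiard is Bernoulli and has a positive Lyapunov exponent almost everywhere.*

By contrast, the Kepler billiard with a single straight wall is integrable [11].

Let $\mathrm{Ent}(\mu,h)$ be the Kolmogorov–Sinai entropy of the flow in Theorem 1.2, for the Liouville measure and physical time. It equals the Lyapunov exponent of almost every orbit. A polygon is *rational* if its angles are rational multiples of $\pi$.

**Theorem 1.3 (cube-root law).** *Let $D$ be as in Theorem 1.2. There is $C>0$ such that, whenever $0<\mu/h\le 1/C$,*
$$C^{-1}\Big(\frac\mu h\Big)^{1/2}\le\frac{\mathrm{Ent}(\mu,h)}{\sqrt h}\le C\Big(\frac\mu h\Big)^{1/3}.$$
*If $D$ is rational, then*
$$\frac{\mathrm{Ent}(\mu,h)}{\sqrt h}\ge C^{-1}\Big(\frac\mu h\Big)^{1/3}\Big|\log\frac\mu h\Big|^{-2/3}.$$
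*If $D$ tiles the plane by reflections, for example if it is a rectangle, the logarithm can be omitted.*

Thus, for every rational polygon, every position of the centre and every $h>0$,
$$\lim_{\mu\to0}\frac{\log \mathrm{Ent}(\mu,h)}{\log\mu}=\frac13 .$$
The exponent comes from a balance. At unit speed, a passage at distance $s$ from the centre adds about $\mu/s^2$ to the curvature of a wave front, and such a passage occurs once in a time $1/s$. The two rates agree when $s^3=\mu$.

Section 2 proves the Bernoulli property under general assumptions. Section 3 verifies them for the refraction billiard, and Section 4 treats polygons. The appendices contain the computations on inner and outer arcs. The letters $a$ and $C$ denote positive constants which may change from line to line.

## 2. The Bernoulli property under general assumptions on $D$

### 2.1. General assumptions

Let $\partial D$ be a finite union of closed analytic arcs, whose endpoints we call *vertices*. The phase space $M$ is a disjoint union of open rectangles, one for each arc. We use the Euclidean metric in $(\xi,\varphi)$ and write $|\Gamma|$ for the length of a curve.

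A *step* is the piece of trajectory from $x$ to $Fx$. It contains exactly one inner arc, whose $g$-length we call $\ell$. Let $S^+$ be the set of points whose step meets a vertex, touches $\partial D$ tangentially, or starts at the critical angle. Let $S^-$ be the analogous set for $F^{-1}$. Then $F:M\setminus S^+\to M\setminus S^-$ is an analytic diffeomorphism.

Given $\ell_*>0$, call a step *long* if $\ell>2\ell_*$. Let $j_n(x)$ be the number of long steps among the first $n$ steps of $x$.

**Definition 2.1.** The billiard is *admissible* if there are $\ell_*>0$ and a continuous field of closed cones $\mathcal C(x)$, each bounded by two distinct lines, with the following properties.

- **(P1) Cone property.** $DF$ maps $\mathcal C(x)\setminus\{0\}$ into the interior of $\mathcal C(Fx)$. The arcs of $S^-$ are tangent to $\mathcal C$, and those of $S^+$ are nowhere tangent to $\mathcal C$.
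- **(P2) Growth property.** There are $a,\delta_0>0$ and $\Lambda>1$ such that the following holds whenever $F^n$ is defined on a curve $\Gamma\ni x$. If $\Gamma$ is tangent to $\mathcal C$ and $|F^n\Gamma|\le\delta_0$, then $|F^n\Gamma|\ge a\Lambda^{j_n(x)}|\Gamma|$. If $F^n\Gamma$ is nowhere tangent to the interior of $\mathcal C$ and $|\Gamma|\le\delta_0$, then $|\Gamma|\ge a\Lambda^{j_n(x)}|F^n\Gamma|$.
- **(P3) Return property.** Every infinite forward or backward orbit has infinitely many long steps. For each compact $K\subset M$, an orbit segment without long steps contains a bounded number of points of $K$.
- **(P4) Connection property.** Join two rectangles when $F$ maps a set of positive measure from one into the other. The resulting graph is connected and has a loop.

**Theorem 2.2.** *The map of an admissible billiard is Bernoulli. Its Lyapunov exponent is positive almost everywhere and equals its entropy.*

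The proof follows the scheme of Sinai–Chernov [21] and Liverani–Wojtkowski [15]. We give it because our singularity curves are only known to be $C^1$ up to their endpoints.

### 2.2. Invariant manifolds

Each step is described by analytic flows over a bounded time. Hence the graph of $F$ and the sets $F^nS^-$ and $F^{-n}S^+$ are globally subanalytic. We use two standard consequences [10].

- Each of these singular sets is a finite union of points and analytic arcs, which are $C^1$ up to their endpoints. In particular its $\delta$-neighbourhood has area $O(\delta)$.
- The first two derivatives of $F^{\pm1}$ are bounded by a negative power of the distance to $S^\pm\cup\partial M$.

These are the hypotheses of Katok and Strelcyn. By (P3) and the ergodic theorem, $j_n/n$ has a positive limit almost everywhere, so by (P2) the Lyapunov exponent is positive. We may therefore use the following results from [13, 5].

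- Almost every point has local stable and unstable manifolds, and these form absolutely continuous laminations.
- Pesin's entropy formula holds.
- If all powers of $F$ are ergodic, then $F$ is Bernoulli.

The *unstable leaf* of $x$ is the largest connected smooth piece through $x$ of its global unstable manifold, and stable leaves are defined likewise. By (P2), unstable leaves are tangent to $\mathcal C$ and stable leaves are not.

By (P1), $F^nS^-\cap F^{-k}S^+$ contains no arc, so it is finite. Thus only countably many points have both a finite forward orbit and a finite backward orbit.

**Lemma 2.3.** *Let $K\subset M$ be compact.*

*(i) For almost every $x$, an endpoint in $M$ of the unstable leaf of $x$, at distance at most $\delta_0$ from $x$ along the leaf, lies in some $F^nS^-$ with $n\ge0$.*

*(ii) Let $Y(N,\delta)$ be the set of $x\in K$ whose unstable leaf ends, within distance $\delta$ along the leaf, at a point of $F^nS^-$ with $n>N$. Then*
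$$\lim_{N\to\infty}\limsup_{\delta\to0}\ \delta^{-1}\nu(Y(N,\delta))=0 .$$

*The same holds for stable leaves and $F^{-n}S^+$.*

*Proof.* (i) Suppose not. Then every $F^{-n}$ is analytic near the closed arc from $x$ to the endpoint. By (P2) and (P3), the preimages of this arc have length tending to zero. By Poincaré recurrence, the local unstable manifold of $F^{-n}x$ has size bounded below for infinitely many $n$. It then contains the preimage in its interior, so the leaf extends further, a contradiction.

(ii) Let $x\in Y(N,\delta)$, $w=F^{-n}x$ and $j=j_n(w)$. By (P2), $w$ lies within $C\Lambda^{-j}\delta$ of $S^-$. By (P3), for given $w$ and $j$ there are boundedly many $n$ with $F^nw\in K$ and $j_n(w)=j$. Since $\nu$ is invariant,
$$\nu(Y(N,\delta))\le C\sum_{j\ge0}\nu\{w:\ j_N(w)\le j,\ \operatorname{dist}(w,S^-)\le C\Lambda^{-j}\delta\}.$$
The terms with $j>j_*$ add up to at most $C\Lambda^{-j_*}\delta$.

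Let $O_N$ be the open set of $w$ such that, for some $n\le N$, $F^n$ is defined at $w$ and $j_n(w)>j_*$. The compact sets $S_N=\overline{S^-}\setminus O_N$ decrease. By (P3) their intersection is countable, so their lengths tend to zero.

The points counted in the terms with $j\le j_*$ lie outside $O_N$. For small $\delta$, they therefore lie within $C\delta$ of the part of $S^-$ contained in any prescribed neighbourhood of $S_N$. Hence
$$\limsup_{\delta\to0}\delta^{-1}\nu(Y(N,\delta))\le C(j_*+1)|S_N|+C\Lambda^{-j_*}.$$
Let $N\to\infty$ and then $j_*\to\infty$. ∎

### 2.3. Ergodicity

**Lemma 2.4.** *Suppose that $x_0$ has an infinite forward or backward orbit. Then $x_0$ has a neighbourhood which, for every $k\ge1$, lies in one ergodic component of $F^k$ up to a null set.*

*Proof.* Assume that the backward orbit is infinite; the other case is symmetric. The Jacobian of $F^n$ at $F^{-n}x_0$ is at most $1/\cos\varphi(x_0)$, while by (P2) and (P3) the expansion of vectors in the cone tends to infinity uniformly. So the cones $DF^n\mathcal C(F^{-n}x_0)$ shrink to a line, which is interior to $\mathcal C(x_0)$.

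Put $\eta=1/200$. After a linear change of coordinates, there is a square $U$ centred at $x_0$ in which:

- unstable leaves and arcs of the sets $F^nS^-$ are graphs over the horizontal axis, with slope at most $\eta$;
- stable leaves and arcs of the sets $F^{-n}S^+$ are graphs over the vertical axis, with slope at most $\eta$.

Consider the squares of side $\delta$ in $U$ with centres in $(\delta/2)\mathbb Z^2$. Call a point of such a square *connecting* if its two leaves cross the square from side to side, horizontally and vertically respectively.

Let $A$ be an $F^k$-invariant set. By Hopf's argument, $1_A$ is constant along leaves, up to a null set. Any two crossing leaves of opposite type meet. By absolute continuity, $1_A$ is therefore almost everywhere constant on the connecting points of each square.

Fix $\theta>0$. By Lemma 2.3(ii), we can choose $N$ such that for small $\delta$ the set $Y(N,C\delta)$, or its stable analogue, fills more than a fraction $\eta$ of at most $\theta/\delta$ squares. Call these squares *bad*.

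The set $\bigcup_{n\le N}F^nS^-$ consists of finitely many points and arcs, disjoint except at endpoints. The number of squares meeting two of these arcs, or one of these points, is $o(1/\delta)$. Call these squares bad too, and do the same for $\bigcup_{n\le N}F^{-n}S^+$.

In a square which is not bad, Lemma 2.3(i) shows that a non-connecting point lies in one of the following sets:

- the $\eta\delta$-neighbourhood of the sides;
- two strips of width $3\eta\delta$, around the at most two singular arcs of order at most $N$;
- the two sets $Y$.

So connecting points fill more than nine tenths of the square. Two such squares which overlap by half therefore give the same value of $1_A$.

At most $2\theta/\delta$ rows and $2\theta/\delta$ columns contain a bad square. The other rows and columns are linked to each other, and contain all but a fraction $O(\theta)$ of the squares. Thus $1_A$ takes one value on nine tenths of each of these squares. Since $\theta$ is arbitrary, Lebesgue's density theorem shows that $1_A$ is constant almost everywhere in $U$. ∎

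*Proof of Theorem 2.2.* Lemma 2.4 applies outside a countable set, and removing a countable set leaves a rectangle connected. So each ergodic component of $F^k$ is a union of rectangles. These components are permuted by $F$. The component containing the loop of (P4) is $F$-invariant, and since the graph is connected it is all of $M$. All powers of $F$ are therefore ergodic. ∎

## 3. Admissible domains for the refraction billiard

Normalize the Jacobi metric by
$$W=\frac{V_I}{\mathcal E+h+\mu}=\lambda+\frac{1-\lambda}{|z|},\qquad \lambda=\frac{\mathcal E+h}{\mathcal E+h+\mu},\qquad \varepsilon^2=\frac{\mathcal E}{\mathcal E+h+\mu}.$$
In Theorem 1.1(a), $\lambda\to\lambda_0=1$, and in (b), $\lambda\to\lambda_0=0$. In both cases $\varepsilon\to0$. We take $\lambda$ close to $\lambda_0$, and no constant below depends on $\lambda$ or $\varepsilon$.

Let $\kappa$ be the geodesic curvature of $\partial D$ for $g$. A boundary arc is *dispersing* if $\kappa<0$, and we then put $e=1$. It is *focusing* if $\kappa>0$, and we then put $e=-1$.

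The indices $0$ and $1$ refer to the two ends of an arc of trajectory. We write $c_i=\cos\varphi_i$, and $\beta=\delta\varphi/\delta\xi$ for the slope of a tangent vector. The quantities $J$, $U_i$, $X$, $L_{ij}$ and $\Phi$ attached to an inner arc are defined in Appendix A.

### 3.1. Construction of the domain

Fix a small $\eta>0$. Inscribe in $\partial D_0$ a fine centrally symmetric polygon, whose exterior angles are smaller than $\eta$ in absolute value.

- In case (a), replace each side by a circular arc bending inwards, which forms the angle $2\eta$ with the side at both ends.
- In case (b), take the exterior angles positive, and replace each side by a circular arc bending slightly outwards.

By (A.1), the new sides are dispersing, provided in case (b) that the bending is small enough. All exterior angles now lie in $(0,5\eta)$.

Next fix a non-circular ellipse whose largest and smallest curvatures have ratio less than $1.1$. Near the ends of its minor axis, its radius of curvature $R$ satisfies $R''<0$ as a function of arclength. At each corner, take a copy of this ellipse scaled by a small factor $\rho$, with minor axis parallel to the bisector, and translate it until it is tangent to both sides. Replace the corner by the arc between the two tangency points. For small $\eta$ this arc lies where $R''<0$, and for small $\rho$ it is focusing, with $\kappa$ of order $1/\rho$.

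The resulting domain $D$ is centrally symmetric, and strictly convex in case (b). Its boundary is $C^1$, piecewise analytic, and as close to $\partial D_0$ as we wish.

**Lemma 3.1.** *One can choose $\ell_*$, and then $\rho$, so that inner arcs have the following properties.*

*(i) If $\ell\le2\ell_*$, the arc has $|\varphi|>\pi/4$ at both ends and does not join a dispersing side to itself. It stays near a single rounded corner.*

*(ii) At an end lying on a focusing arc, $c_iU_i\le0.6\,\kappa_i$. If $\ell\ge\ell_*$, then also $U_i\le\kappa_i/10$.*

*(iii) If $\ell\le2\ell_*$ and both ends lie on one focusing arc, then $\Phi>0$.*

*(iv) $c_i\le C\ell$, where $C$ may depend on $\rho$.*

*Proof.* Near $\partial D$, geodesics have bounded Euclidean curvature. The ends of a short arc are close along $\partial D$, and between them the tangent turns by $O(\eta)$, uniformly in $\rho$. A short geodesic between two points of a dispersing side lies outside $D$. This gives (i). The Lipschitz continuity of the normal gives (iv).

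Let $\bar\kappa$ be the largest Euclidean curvature of the small ellipses. For small $\rho$, the disc of radius $1/\bar\kappa$ tangent to a focusing arc at any of its points lies in $D$. A curve of curvature at most $C$, entering this disc with cosine of incidence $c$, stays in it for a length at least $2c/(\bar\kappa+C)$. Hence $c_i/\ell\le(0.55+o(1))\kappa_i$ as $\rho\to0$. By (A.2), $U_i\le1/\ell+C$ with $C$ independent of $\rho$, and (ii) follows.

After rescaling by $1/\rho$, the metric near a focusing arc converges smoothly to a Euclidean one. So (iii) follows from Lemma A.1. ∎

### 3.2. Invariant cones

From now on $\rho$ is fixed. Put $b=\frac1{10}\inf|\kappa|$. Let $\chi(\varphi)\in[0,1]$ be even and continuous, equal to $1$ for $|\varphi|\le\pi/8$ and to $0$ for $|\varphi|\ge\pi/4$. At the arrival and departure points of inner arcs we use, respectively, the cones
$$\mathcal C=\{e\beta\ge b\chi\},\qquad \mathcal C'=\{e\beta\ge-b\chi\}.$$
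Both include the vertical direction.

A total reflection is the identity in the coordinates $(\xi,\varphi)$, so it maps $\mathcal C$ into $\mathcal C'$. Time reversal exchanges arrivals and departures, and maps the complement of the interior of $\mathcal C$ onto $\mathcal C'$.

**Lemma 3.2.** *An inner arc maps each non-zero $v\in\mathcal C'$ into the interior of $\mathcal C$, with*
$$|\beta_1|\le C_1,\qquad |\delta\xi_1|\ge a|v|.$$
*If $\ell\ge\ell_*$, then moreover $e_1\beta_1\ge b$ and $c_1\delta\xi_1^2\ge a\,\delta\xi_0^2$.*

*Proof.* We use (A.4); vertical vectors are obtained in the limit $|X|\to\infty$. At a dispersing start, $c_0X\ge c_0U_0+9b$. At a focusing start, $c_0X\le-3b$, by Lemma 3.1(ii). In both cases $c_0|X|\ge a(1+|\beta_0|)$. Since $J\ge\ell\ge c_1/C$, the two bounds on $\delta\xi_1$ follow.

Write $\beta_1=-\kappa_1+c_1B$, where $B=U_1-1/(J^2X)$. There are three cases.

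*The start is dispersing, or $\ell\ge\ell_*$.* Then $|X|\ge U_0\ge1/J$, so $0\le B\le2U_1$. If the start is dispersing, then $B\le U_1$. By Lemma 3.1(ii), $e_1\beta_1\ge0.4|\kappa_1|\ge4b$.

*The start is focusing, $\ell<\ell_*$, and the end is dispersing.* Then $X<0$, so $B>0$ and $\beta_1>|\kappa_1|$.

*Both ends are focusing and $\ell<\ell_*$.* Then $\chi=0$ at both ends, so $\beta_0\le0$. Therefore
$$\beta_1\le-\frac{\Phi}{\kappa_0-c_0U_0}<0 .$$

In all cases $|c_1B|\le c_1U_1+c_0c_1/(3bJ^2)$, which is bounded by (A.2) and Lemma 3.1(iv). ∎

**Lemma 3.3.** *For small $\varepsilon$, an outer arc maps each $v\in\mathcal C$ into $\mathcal C'$, with $|\delta\xi_1|\ge a|v|/\varepsilon$. Every step containing an outer arc is long.*

*Proof.* At both ends of an outer arc, the inner angle satisfies $|\varphi|\le C\varepsilon$. So $\chi=1$ there, and the step is long by Lemma 3.1(i). Lemma B.1 gives
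$$|\delta\varphi_0|+|\delta\varphi_1|\le C\varepsilon\,(|\delta\xi_0|+|\delta\xi_1|).$$
Since $|\delta\varphi_0|\ge b|\delta\xi_0|$, we obtain $|\delta\xi_1|\ge a|v|/\varepsilon$. It follows that $|\beta_1|\le C\varepsilon<b$. ∎

### 3.3. Proof of Theorem 1.1

We check that the billiard is admissible for small $\varepsilon$.

**Cone property.** The invariance of $\mathcal C$ follows from Lemmas 3.2 and 3.3. The arcs of $S^+$ are of three kinds.

- *Curves of critical angle.* They are given by $\sin^2\varphi=V_E/V_I$, so their slope is $O(\varepsilon)$.
- *Families of outer arcs ending at a vertex or tangentially.* By Lemma B.1, their slope is $O(\varepsilon)$.
- *Families whose inner arcs end at a vertex or tangentially.* The normal Jacobi field vanishes at the end, so $X=0$. At the departure we then have $e_0\beta_0=e_0(\kappa_0-c_0U_0)\le-4b$, so the tangent is not in $\mathcal C'$. By invariance, the tangent at the preceding arrival is not in $\mathcal C$.

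Thus no arc of $S^+$ is tangent to $\mathcal C$.

Now reverse time along an arc of $S^-$. We obtain a family of departures whose inner arcs either are singular or end on a curve of the first two kinds. In either case its tangent is not in $\mathcal C'$. So the original arc is tangent to $\mathcal C$.

**Return property.** Call a sequence of consecutive steps which are not long a *run*. By Lemmas 3.1(i) and 3.3, a run contains no outer arc and moves along $\partial D$ in one direction, past a single corner. All but at most two of its inner arcs are chords of the focusing arc, so its total length is bounded.

By Lemma A.1, these chords satisfy $c_0\asymp c_1\asymp\ell$ and $c_1/c_0=1+O(\ell)$. Hence $c$ changes only by a bounded factor along them, and every run is finite. Steps starting in a compact set have $\ell$ bounded below, so a run contains boundedly many of them. This proves (P3).

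We also need one estimate along runs. For a chord of the focusing arc and a vector in the cone, (A.4) and Lemma A.1 give
$$\frac{|\delta\xi_1|}{|\delta\xi_0|}\ge\frac{J(\kappa_0-c_0U_0)}{c_1}=1+O(\ell).$$
By Lemma 3.2, this ratio is bounded below for every inner arc. So $|\delta\xi|$ decreases at most by a bounded factor along any run.

**Growth property.** At arrival points put $Q=e\,c\,\delta\xi\,\delta\varphi$. By Lemma 3.2, after the first inner arc a vector in the cone satisfies $0\le Q\le C_1\delta\xi^2$. For a step which starts with a reflection, (A.3) gives
$$Q_1-Q_0=\begin{cases}e_0\,(L_{00}\delta\xi_0^2+2L_{01}\delta\xi_0\delta\xi_1+L_{11}\delta\xi_1^2),&e_0=e_1,\\ |L_{00}|\,\delta\xi_0^2+|L_{11}|\,\delta\xi_1^2,&e_0\ne e_1.\end{cases}$$
Unless both ends are focusing and $\ell<\ell_*$, this is non-negative: in the first line, use $|L_{ii}|\ge c_i^2/J$. In the remaining case it is non-negative because the determinant of the form is $c_0c_1\Phi>0$.

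If $\ell\ge\ell_*$, Lemma 3.1(ii) and (A.2) give $|L_{ii}|-c_i^2/J\ge bc_i$. Therefore
$$Q_1-Q_0\ge b\,c_1\delta\xi_1^2\ge a\,\delta\xi_0^2 .$$
For a step containing an outer arc, Lemmas 3.2 and 3.3 give $Q_1\ge a\varepsilon^{-2}\delta\xi_0^2$.

So, for small $\varepsilon$, $Q$ never decreases. Each step with $\ell\ge\ell_*$ multiplies it by a fixed factor greater than one, and ends with $Q_1\ge a\,\delta\xi_0^2$.

Now start with $v\in\mathcal C$ at an arrival, or with $v\in\mathcal C'$ at a departure. After the first inner arc, $|\delta\xi|\ge a|v|$. Until the next step with $\ell\ge\ell_*$, this quantity loses at most a bounded factor, by the estimate along runs. After that step we use $Q$. At every later boundary point we obtain
$$|\delta\xi|\ge a\Lambda^j|v|,\tag{3.1}$$
where $\Lambda>1$ and $j$ counts the inner arcs with $\ell\ge\ell_*$ traversed. By time reversal, the same holds backwards for vectors outside the interior of $\mathcal C$.

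Let $\Gamma$ be a curve as in (P2). By (3.1), each end of each of the $n$ inner arcs moves by at most $C\delta_0$ along $\Gamma$. For small $\delta_0$, a step which is long for $x$ therefore has $\ell\ge\ell_*$ along all of $\Gamma$. Integrating (3.1) gives (P2).

**Connection property.** Short chords across a vertex join adjacent rectangles, and the chords of a focusing arc give a loop.

Theorem 2.2 now proves Theorem 1.1. ∎

## 4. Polygons and the cube-root law

### 4.1. Proof of Theorem 1.2

By (A.1), every side of a convex polygon containing the origin is dispersing. Take $\mathcal C=\{\beta\ge0\}$. For a vector in this cone $X\ge U_0$, so (A.4) gives $\beta_1\ge|\kappa_1|$. Along an arc of $S^+$ we have $X=0$, that is, $\beta_0=\kappa_0-c_0U_0<0$. Time reversal deals with $S^-$. This proves (P1).

Let $y\ge0$ be the size of the normal Jacobi field of a vector $v\in\mathcal C$, and let primes denote derivatives in $g$-length. Along inner arcs $y''=ky$ with $k\ge0$. At a reflection $y$ is continuous and $y'$ jumps by $2|\kappa|y/c$. Just after the reflection,
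$$y=c|\delta\xi|,\qquad y'=|\delta\varphi|+|\kappa||\delta\xi|,$$
so $y+y'$ is comparable to $|v|$. Over one step,
$$y_1\ge y_0+\ell y_0',\qquad y_1'\ge y_0'+2y_0\inf|\kappa| .$$
Thus $y+y'$ never decreases, and it grows by a fixed factor whenever $\ell\ge\ell_*$. As in Section 3.3, this gives (P2).

For small $\ell_*$, consecutive steps which are not long alternate between the two sides of one corner, of angle $\alpha$ say. Unfold $n_0>2\pi/\alpha+1$ such steps. We obtain a $C^1$ curve which winds around the vertex by more than $2\pi$, while its tangent turns by $O(n_0\ell_*)$. For small $\ell_*$ this is impossible, because such a curve is a graph over a line. So these sequences of steps have bounded length, and (P3) holds.

Short arcs near a corner join adjacent sides. A radial arc from a side to the origin and back gives a loop. So (P4) holds, and Theorem 2.2 applies. ∎

### 4.2. The upper bound

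Rescaling time gives $\mathrm{Ent}(\mu,h)=\sqrt{2h}\,\mathrm{Ent}(\mu/2h,1/2)$. We may therefore take $h=1/2$, let $\mu\to0$, and write $\mathrm{Ent}$ for the entropy. With $r=|z|$, we have
$$|\dot z|^2=W=1+\frac{2\mu}r,\qquad k=\frac{\mu}{(r+2\mu)^3},\qquad |\kappa|\le C\mu .$$
The element of $g$-length along an orbit is $W\,dt$. The Liouville probability measure $m$ is uniform in position and direction, and does not depend on $\mu$.

Let $y>0$ be the size of an unstable Jacobi field, so that $y'>0$. By the formulas of Pesin and Abramov and the estimates of Section 4.1, almost everywhere
$$\mathrm{Ent}=\lim_{t\to\infty}\frac{\log y(t)}t=\int\frac{y'}y\,W\,dm,\tag{4.1}$$
and $y'$ has at most the same exponential rate at the reflections.

The idea is to measure Jacobi fields in a norm which depends on the distance to the centre. Put
$$s=\mu^{1/3},\qquad \psi=s+\frac{\mu}{(r+2\mu)^2},\qquad N=y'+\psi y .$$
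Since $|r'|\le1$, we have $|\psi'|\le2k$. Along inner arcs,
$$(\log N)'=\frac{ky+\psi'y+\psi y'}{y'+\psi y}\le\psi+\frac{3k}\psi .$$
At a reflection, $\log N$ jumps by at most $2|\kappa|/(sc)$. The flux of $m$ through the boundary is a fixed multiple of $c\,d\xi\,d\varphi$, so the jumps contribute at most $C\mu/s$ per unit time on average.

We have $y\le N/s$, and $W\,dz=(r+2\mu)\,dr\,d\vartheta$ in polar coordinates. The ergodic theorem now gives
$$\mathrm{Ent}\le C\int_0^{\operatorname{diam}D}\Big(s+\frac\mu{r+2\mu}+\min\Big\{1,\frac\mu{sr^2}\Big\}\Big)dr+\frac{C\mu}s\le C\Big(s+\mu|\log\mu|+\frac{\mu}{s^2}\Big).$$
The right-hand side is $O(\mu^{1/3})$, which is the upper bound of Theorem 1.3.

### 4.3. The lower bounds

Along inner arcs,
$$(\log yy')'=\frac{y'}y+\frac{ky}{y'}\ge2\sqrt k,$$
and the jumps of $\log yy'$ are positive. Hence $\mathrm{Ent}\ge\int\sqrt k\,W\,dm\ge a\sqrt\mu$ for every convex polygon. This is the classical curvature bound for the entropy (compare [18]).

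To reach the exponent $1/3$, we must show that close passages are spread among many orbits. Let $T$ be large, with $\mu T^3\le1$. Let $H_T$ be the set of initial conditions whose orbit comes within $2/T$ of the origin during $[0,T-1]$.

**Lemma 4.1.** $\ \mathrm{Ent}\ge a\,\mu T^2\,m(H_T)$.

*Proof.* Both $y$ and $y'$ increase, and $W\ge1$. Therefore
$$\frac{y(2T)}{y(0)}\ge1+T\int_0^TkW\,dt .$$
Along inner arcs $\frac{d^2}{dt^2}r^2\ge2$. So an orbit of $H_T$ crosses the annulus $2/T\le r\le4/T$ before time $T$. In this annulus $k\ge a\mu T^3$, so $\int_0^TkW\,dt\ge a\mu T^2$. By (4.1) and the invariance of $m$,
$$2T\,\mathrm{Ent}=\int\log\frac{y(2T)}{y(0)}\,dm\ge m(H_T)\log(1+a\mu T^3).$$
Since $\mu T^3\le1$, the claim follows. ∎

We estimate $m(H_T)$ by comparison with the ordinary billiard in $D$, which also preserves $m$. We call its unit-speed orbits *straight*.

**Lemma 4.2.** *If $D$ is rational, there is $p>0$ such that, for all large $T$, the straight orbits which come within $1/T$ of the origin during $[0,T-1]$ have measure at least $p$.*

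*Proof.* Unfold $D$ into a compact translation surface, and mark the lifts of the vertices and of the origin. By Masur's theorem [16], there are at most $CR^2$ saddle connections of length at most $R$. The theorem applies to marked points, since a branched cover turns them into cone points.

Fix a lift $O$ of the origin, and put $\sigma=a/T$ with $a<1$ small. Call a direction $\theta$ *bad* if some saddle connection has component at most $T$ along $\theta$ and at most $2\sigma$ across $\theta$, in absolute value. A connection of length $l$ makes a set of directions of measure at most $C\sigma/l$ bad. Summing over dyadic ranges of $l\le T+1$, the bad directions have measure at most $C\sigma T=Ca$. So, for small $a$, at least half of the directions are not bad.

For such a direction, take the segment of half-length $2\sigma$ centred at $O$ and orthogonal to $\theta$. Flow it backwards for time $T$. It meets no marked point, since the first one met would be joined to $O$ by a saddle connection making $\theta$ bad.

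The narrower box, swept by the segment of half-length $\sigma$, is then embedded. Indeed, an overlap would make a point of this segment return to it, and then the wider segment would meet $O$. So a set of area $2\sigma(T-1)\ge a$ flows to within $\sigma$ of $O$ by time $T-1$. Integrate over $\theta$ and project to $D$. ∎

**Lemma 4.3.** *Let $0<\eta<1$ and $\delta=\eta/T$. Outside a set of initial conditions of measure at most*
$$C\eta+C\mu T^3\big(\eta^{-2}+\eta^{-1}\Omega\big),$$
*the Kepler orbit stays, during $[0,T]$, within $\delta$ of the straight orbit with the same initial position and direction. Here $\Omega=\log(1/\delta)$. If $D$ tiles the plane by reflections, one can take $\Omega=\eta^{-1/2}$.*

*Proof.* Discard the straight orbits which come within $2\delta$ of a vertex or of the origin during $[0,T]$. They have measure at most $C\delta T=C\eta$.

Each remaining straight orbit $z_0$ is a geodesic on the double of $D$. Develop its $\delta$-neighbourhood into the plane. There the Kepler orbit solves $\ddot z=f(z)$, where $f$ is the unfolded force. We still write $r$ for the distance to the origin after folding, and $r_0$ for its value along $z_0$.

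Let $d=\operatorname{dist}(0,\partial D)$. Let $f_1$ be $f$ multiplied by a smooth radial cut-off, equal to $1$ for $\delta\le r\le d/2$ and to $0$ for $r\le\delta/2$ or $r\ge3d/4$. In the developed neighbourhood,
$$|f-f_1|\le C\mu,\qquad |Df_1|\le C\mu/r^3 .$$
Put $I(t)=\int_0^tf_1(z_0(\tau))\,d\tau$. The two initial speeds differ by at most $\mu/\delta$. As long as $|z-z_0|\le\delta$, integrating the equation twice gives
$$|z-z_0|\le\frac{\mu T}\delta+C\mu T^2+C\delta T\int_0^T\frac{\mu}{r_0^3}\,dt+\int_0^T|I(t)|\,dt.\tag{4.2}$$

Since $\int_{r\ge\delta}r^{-3}\,dm\le C/\delta$, the third term has integral at most $C\mu T^2$ over the remaining initial conditions. We claim that
$$\int|I(t)|\,dm\le C\mu T\Omega\qquad(0\le t\le T).\tag{4.3}$$
Given this, Markov's inequality shows that the right-hand side of (4.2) is smaller than $\delta$ outside a set of the stated measure, and the lemma follows.

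With $\Omega=\log(1/\delta)$, the bound (4.3) follows from $\int|f_1|\,dm\le C\mu\log(1/\delta)$.

If $D$ tiles the plane, $f_1$ is a periodic vector field, with $\|f_1\|_2\le C\mu/\delta$. It is a finite sum of periodized translates of an odd kernel. The dyadic piece of this kernel at radius $r$ has Fourier transform at most $C\mu\min\{r|q|,(r|q|)^{-1}\}$. Therefore $\hat f_1(0)=0$ and $|\hat f_1(q)|\le C\mu$.

The mean of $\big|\int_0^te^{i\tau q\cdot\theta}d\tau\big|^2$ over unit vectors $\theta$ is at most $Ct/|q|$. By Parseval's identity,
$$\int|I(t)|^2dm\le Ct\sum_{q\ne0}\frac{|\hat f_1(q)|^2}{|q|}\le Ct\Big(\mu^2\sum_{0<|q|\le1/\delta}\frac1{|q|}+\delta\|f_1\|_2^2\Big)\le\frac{C\mu^2T}\delta .$$
This is (4.3) with $\Omega=\eta^{-1/2}$. ∎

*End of the proof of Theorem 1.3.* Let $D$ be rational, and fix $\eta$ so that the term $C\eta$ in Lemma 4.3 is at most $p/4$. Define $T$ by $\mu T^3=a/|\log\mu|$, or by $\mu T^3=a$ in the tiling case. For small $a$, the other term in Lemma 4.3 is also at most $p/4$. By Lemma 4.2, $m(H_T)\ge p/2$.

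Lemma 4.1 then gives $\mathrm{Ent}\ge a\mu T^2$. This is of order $\mu^{1/3}|\log\mu|^{-2/3}$, and of order $\mu^{1/3}$ in the tiling case. ∎

## 5. Final remarks and conclusions

The symbolic dynamics of [3] consists of orbits which are never totally reflected. For the interfaces of Theorem 1.1, ergodicity shows that such orbits form a null set. Total reflection is therefore needed to describe typical motions.

The interfaces of Theorem 1.1 have discontinuous curvature, and in part (a) their hyperbolicity comes from the shape of the boundary. We prove nothing about a smooth interface such as the centred ellipse. That problem resembles the one for the standard map, whose metric entropy was only recently shown to be positive at large parameters [17, 22].

Theorem 1.3 proves a power law in a planar model with flat walls, and not in the smooth three-dimensional galaxies of [8]. We do not know whether the logarithm can be removed for all rational polygons. For irrational polygons, the proof above would give the exponent $1/3$ if Lemma 4.2 were available.

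## Appendix A. Jacobi lengths of the inner arcs

Let $W=w_0+w_1/r$, with $w_0\ge0$ and $w_1>0$. The Levi-Civita map $z=\zeta^2$ pulls $g$ back to the complete analytic metric $4(w_0|\zeta|^2+w_1)|d\zeta|^2$. Inner arcs, including collisional ones, lift to its geodesics. Let $-k$ be its Gaussian curvature. The usual formulas for conformal metrics give
$$k=\frac{w_0w_1}{2(w_0r+w_1)^3}\ge0,\qquad \kappa=\frac1{\sqrt W}\Big(\kappa_{\rm eucl}-\frac{w_1\,z\cdot n}{2r^2(w_0r+w_1)}\Big),\tag{A.1}$$
where $n$ is the outward unit normal.

Consider an inner arc of length $\ell$, and solve $y''=ky$ with $y(0)=0$ and $y'(0)=1$. Put $J=y(\ell)$ and $U_1=y'(\ell)/y(\ell)$. Define $U_0$ in the same way for the reversed arc. Then
$$J\ge\ell,\qquad \frac1J\le U_i\le\frac1\ell+C.\tag{A.2}$$
The first two inequalities follow from $k\ge0$. The last follows by comparison for the Riccati equation $u'=k-u^2$, on the part of the arc near the relevant end. So $C$ depends only on a bound for $k$ in a fixed collar of $\partial D$.

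Let $L(\xi_0,\xi_1)$ be the length of the nearby geodesics. The first and second variation formulas read
$$\sin\varphi_0=-\partial_0L,\qquad\sin\varphi_1=\partial_1L,\qquad L_{ii}=c_i^2U_i-\kappa_ic_i,\qquad|L_{01}|=\frac{c_0c_1}J.\tag{A.3}$$
Differentiating the first two equations gives
$$c_1|\delta\xi_1|=J\,|X|\,c_0|\delta\xi_0|,\qquad\beta_1=-\kappa_1+c_1\Big(U_1-\frac1{J^2X}\Big),\qquad X=U_0+\frac{\beta_0-\kappa_0}{c_0}.\tag{A.4}$$
The Hessian of $L$ has determinant $c_0c_1\Phi$, where
$$\Phi=(\kappa_0-c_0U_0)(\kappa_1-c_1U_1)-\frac{c_0c_1}{J^2}.$$

The next lemma shows that Wojtkowski's condition [23] is stable under changes of the metric.

**Lemma A.1.** *Consider a compact arc of an ellipse, with total turning less than $\pi$, on which $R''<0$. For every metric sufficiently close to the Euclidean one in $C^\infty$, all chords of the arc satisfy $\Phi>0$. Moreover $c_i/\ell$, $\ell U_i$ and $J/\ell$ extend smoothly to the diagonal $\xi_0=\xi_1$, with values $\kappa/2$, $1$ and $1$.*

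*Proof.* The functions $\ell U_i$ and $J/\ell$ are smooth functions of a pair of nearby points. Both $\ell^2$ and the normal component $\ell c_0$ of the inverse exponential map are $(\xi_1-\xi_0)^2$ times smooth functions. This gives the extensions and their values, and they depend continuously on the metric.

It follows that $\Phi$ is smooth, symmetric in $(\xi_0,\xi_1)$, and zero on the diagonal. Hence $\Phi/(\xi_1-\xi_0)^2$ is smooth and depends continuously on the metric. It remains to bound it below in the Euclidean case, where
$$\Phi=\frac{\kappa_0\kappa_1}\ell\,(\ell-c_0R_0-c_1R_1).$$
Let $\theta(s)$ be the angle between the tangent and the chord, and let $d(s)$ be the distance from the chord. Then $\ell=\int R\,(\sin\theta)'\,ds$, and two integrations by parts give
$$\ell-c_0R_0-c_1R_1=-\int R''\,d(s)\,ds\ge a\ell^3 .$$
Thus $\Phi\ge a\ell^2$. ∎

## Appendix B. Properties of the outer arcs

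The following estimate is uniform up to grazing. It is the only place where we use the symmetry of $D$ and its position inside the circular orbit.

**Lemma B.1.** *Let $D$ be the domain of Section 3.1. Consider an analytic family of outer arcs which leave $\partial D$ transversally and stop at their first contact with $\partial D$. Let $n_i$ be the cosine of the outer angle of incidence at the two ends. Then*
$$|\delta\varphi_0|\le C\varepsilon\,\big(|\delta\xi_0|+n_1|\delta\xi_1|\big).$$
*If the final contact is transversal, the same holds with the indices exchanged.*

*Proof.* Rescale so that $\omega=1$. An outer arc is $z(t)=z_0\cos t+v_0\sin t$, with $|z|^2+|\dot z|^2=2\mathcal E$. Let $\tau$ be its duration, and let $z_1,v_1$ be its final position and velocity. Since $D$ lies strictly inside the circular orbit, $|z_i|^2\le\mathcal E-a$.

For small $t>0$ we have $z(-t)\in D$, so $z(\pi-t)=-z(-t)\in D$. Hence $0<\tau<\pi$. Let $\tau'$ be whichever of $\tau$ and $\tau-\pi$ is nearer to zero. By symmetry, $z(\tau')\in\partial D$. The normal to $\partial D$ is Lipschitz, so the normal component of $z(\tau')-z_0=\tau'v_0+O(\tau'^2)$ is $O(\tau'^2)$. Therefore
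$$n_0\le C\sin\tau.\tag{B.1}$$

Next, direct substitution gives
$$2\cos\tau\;v_0\cdot v_1=2\mathcal E(1+\cos^2\tau)-|z_0|^2-|z_1|^2\ge2a .$$
Hence
$$|v_0\cdot v_1|\ge a.\tag{B.2}$$

By conservation of energy, $\delta v_0=\alpha v_0^\perp+O(|\delta\xi_0|)$ for some scalar $\alpha$. Take the wedge product of $v_1$ with
$$\delta z_1=\delta z_0\cos\tau+\delta v_0\sin\tau+v_1\,\delta\tau .$$
We have $|v_1\wedge\delta z_1|\le Cn_1|\delta\xi_1|$. Since $v_1=v_0\cos\tau-z_0\sin\tau$, (B.1) gives $|v_1\wedge\delta z_0|\le C\sin\tau\,|\delta\xi_0|$. Finally $|v_1\wedge v_0^\perp|=|v_0\cdot v_1|$. By (B.2),
$$|\alpha|\le C\Big(|\delta\xi_0|+\frac{n_1|\delta\xi_1|}{\sin\tau}\Big).$$

Let $P_0$ be the tangential component of $v_0$. The tangential component of $v_0^\perp$ has size $|v_0|n_0$, which is at most $C\sin\tau$ by (B.1). So
$$|\delta P_0|\le C\big(|\delta\xi_0|+n_1|\delta\xi_1|\big).$$
By Snell's law, $\sin\varphi_0=\varepsilon P_0/\sqrt{2\mathcal EW}$, and the claim follows. Time reversal gives the last statement. ∎
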